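\documentclass[pre,aps,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Elastic constants of all orders from contacts between hard particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the elastic constants of every order of a system of hard particles
through the probabilities of simultaneous contacts. The constants of order $m$
involve at most $m$ contacts, which never close a loop. The expressions are
proved for any finite number of particles, at any density and in any dimension,
provided that the shortest period of the cell exceeds $m+1$ interaction ranges.
This bound cannot be lowered. For the one-dimensional gas of hard needles we
also prove that the contact expressions of all orders converge to the transfer
matrix results, and we calculate the leading finite size correction.
\end{abstract}

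\maketitle

\section{Introduction}

The elastic constants of a classical system can be extracted from its
equilibrium fluctuations, without deforming it. For smooth potentials this was
shown by Squire {\it et al.}~\cite{shh}, and their approach has since been
carried to nonlinear response~\cite{cagin,klp,garbuzov}. At order $m$ in the
strain, the resulting formulas contain derivatives of the potential up to order
$m$, as well as powers of the force acting in a single pair. Neither has a
meaning for ``hard'' potentials. Hard particles nevertheless have an elastic
response, which is entirely entropic, and one would like to relate it to the
geometry of their contacts.

At second order this was done by Farago and Kantor for spheres~\cite{fk}, and
by Murat and Kantor for non-spherical particles~\cite{mk}. These authors
rearranged the singular terms for a smooth potential, and then replaced each
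force by a $\delta$-function at contact. Kantor and Kardar~\cite{kk} tested the
outcome on a one-dimensional (1D) gas of hard needles, a member of a family of
solvable models~\cite{lpt}. They found that simulations of 128 needles agree,
within numerical errors, with the pressure and elastic coefficient given by a
transfer matrix. Later studies of such 1D systems have concentrated on
orientational order and on the approach to close
packing~\cite{kk2,gv,mizani,montero}. We are not aware of a contact formula
beyond second order. Nor do we know of a proof, at general density in two or
more dimensions, that the required derivatives of the free energy exist.

Here we obtain and prove the contact formula at all orders. The starting point
is that the probability density of a contact is itself a partition function,
of a system in which two particles have been glued into one rigid body. The
virial theorem can be applied again to this system. Since the glued pair is
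never strained, its $\delta$-function is never differentiated, and no divergent
terms arise. The second step of this procedure gives the formula of
Ref.~\cite{mk}, and the following steps give the nonlinear elastic constants.
The same argument shows that the free energy has $m$ continuous derivatives
once the cell is more than $m+1$ interaction ranges across. For needles, the
numerical agreement found in Ref.~\cite{kk} becomes an exact statement, valid
at every order and every density.

Related ideas appear in other settings. Sums over forests built one bond at a
time are familiar from cluster expansions~\cite{forest}, and from the relation
between hard-core gases and branched polymers~\cite{branched}. Ensembles with
touching particles occur in Baxter's model of sticky spheres~\cite{baxter}. The
weakening of finite size singularities with system size is known for the
microcanonical entropy of smooth potentials~\cite{kastner}. None of these
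results is needed below.

We define the system in Sec.~\ref{sec:model}, and state the general formula in
Sec.~\ref{sec:elast}. Its proof is given in Sec.~\ref{sec:cluster}, together
with an example showing that the condition on the cell is optimal. In
Sec.~\ref{sec:contact} the formula is reduced to the contact probabilities that
are measured in simulations. Section~\ref{sec:transf} treats the needle gas and
its thermodynamic limit, and Sec.~\ref{sec:discussion} describes the scope of
the results.

\section{Model}\label{sec:model}

We consider $N$ particles in a periodic cell in $D$ dimensions. The edges of
the cell are the columns of a matrix $h$, and its volume is $V=\det h>0$. We
denote by $L(h)$ the length of the shortest nonzero vector of the lattice
$h\mathbb{Z}^D$. Lengths may be measured in any fixed norm, while areas,
normals and gaps between particles are always Euclidean.

Particle $\alpha$ has a position $x_\alpha$ and an internal state
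$\omega_\alpha$, such as its orientation, which is integrated with a
probability measure. We write $d\omega$ for the product of these measures. A
pair at separation $r=x_\beta-x_\alpha$ has a Boltzmann factor
$e_{\alpha\beta}(r)=e_{\beta\alpha}(-r)$, which is a measurable function of
$r$, $\omega_\alpha$ and $\omega_\beta$. We make three assumptions, with bounds
that are uniform in the internal states:
\begin{itemize}
\item[(i)] $e_{\alpha\beta}$ is nonnegative and bounded;
\item[(ii)] $e_{\alpha\beta}(r)=1$ for $|r|>\sigma$;
\item[(iii)] the gradient $\nabla e_{\alpha\beta}$, in the sense of
distributions, is a measure of bounded total variation~\cite{afp}.
\end{itemize}

For hard particles $e_{\alpha\beta}$ vanishes on an excluded region
$K_{\alpha\beta}$, and equals 1 elsewhere. Then
$\nabla e_{\alpha\beta}=n\,dS$, where $dS$ is the area element of the boundary
$\partial K_{\alpha\beta}$ and $n$ is its outward normal. Assumption (iii) thus
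says that the excluded region has finite surface area. It holds for convex
particles of any shape, and for particles made of finitely many convex pieces.
Square wells and smooth potentials of finite range are also allowed.

The configurational partition function is
\begin{equation}\label{eq:Z}
Z(h)=\int d\omega\int\prod_\alpha dx_\alpha
\prod_{\alpha<\beta}\prod_{\lambda\in h\mathbb{Z}^D}
e_{\alpha\beta}(x_\beta-x_\alpha+\lambda),
\end{equation}
with each $x_\alpha$ integrated over the cell. The free energy is
$F=-k_BT\ln Z$, up to a term independent of $h$. Whenever we divide by $Z$ or
take its logarithm, we assume that $Z(h)>0$.

\section{Elasticity of hard particles}\label{sec:elast}

A deformation of the cell is conveniently written as $h_t=e^{tA}h$, where $A$
is any $D\times D$ matrix. Its volume is $V_t=Ve^{\tau t}$, with $\tau=\tr A$.
We define
\begin{equation}
\Phi_m(A)=\left.\frac{d^m}{dt^m}\ln Z(h_t)\right|_{t=0}.
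\end{equation}
The elastic constants $C^{(m)}$ are the coefficients in the expansion in the
Lagrangian strain $\eta$,
\begin{equation}
\frac{F(\eta)-F(0)}{V}=\sum_{m\ge1}\frac{1}{m!}\,C^{(m)}[\eta],
\end{equation}
where $C^{(m)}[\eta]$ is homogeneous of degree $m$. Thus $C^{(1)}$ is the
stress, and $C^{(2)}$ is the usual elastic tensor. The strained cell is $e^Ah$
with $A=\frac12\ln(1+2\eta)=\eta-\eta^2+\frac43\eta^3-\cdots$. Substituting
this in $\sum_m\Phi_m(A)/m!$ gives $C^{(m)}$ in terms of
$\Phi_1,\dots,\Phi_m$. In particular,
\begin{align}
\frac{VC^{(1)}[\eta]}{k_BT}&=-\Phi_1(\eta),\label{eq:C1}\\
\frac{VC^{(2)}[\eta]}{k_BT}&=2\Phi_1(\eta^2)-\Phi_2(\eta),\label{eq:C2}\\
\frac{VC^{(3)}[\eta]}{k_BT}&=-8\Phi_1(\eta^3)+6\Phi_2(\eta,\eta^2)
-\Phi_3(\eta),\label{eq:C3}
\end{align}
where $\Phi_2(A,B)=[\Phi_2(A+B)-\Phi_2(A-B)]/4$. It is therefore enough to
calculate the $\Phi_m$.

We call a {\em cluster} a set $c$ of particles with fixed internal states and
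fixed offsets $y_\alpha$ from their centroid, $\sum_{\alpha\in c}y_\alpha=0$.
Two clusters whose centroids are separated by $R$ have the Boltzmann factor
\begin{equation}\label{eq:ecc}
e_{cc'}(R)=\prod_{\alpha\in c}\prod_{\beta\in c'}
e_{\alpha\beta}(R+y_\beta-y_\alpha).
\end{equation}
A product of bounded functions satisfying (iii) again satisfies (iii). For hard
particles, $\nabla e_{cc'}$ is $n\,dS$ on the surface along which the two
clusters touch.

Let $\Gamma$ be a division of all the particles into clusters. Its partition
function is an integral over the centroids $X_c$ alone,
\begin{equation}\label{eq:Y}
Y_\Gamma(h)=\int\prod_c dX_c\prod_{c<c'}\prod_{\lambda\in h\mathbb{Z}^D}
e_{cc'}(X_{c'}-X_c+\lambda).
\end{equation}
If $\Gamma_0$ is the division into single particles, then
$Z=\int d\omega\,Y_{\Gamma_0}$. We denote by $\Gamma(c,c',R)$ the division
obtained from $\Gamma$ by gluing $c$ to $c'$ at separation $R$. On functions of
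$\Gamma$ we define the gluing operation
\begin{equation}\label{eq:G}
(G_AY)_\Gamma=\sum_{c<c'}\int(AR)\cdot\nabla e_{cc'}(dR)\;Y_{\Gamma(c,c',R)},
\end{equation}
which does not involve $h$. The {\em contact moments} are
\begin{equation}\label{eq:W}
W_k(A)=\frac1Z\int d\omega\,(G_A^kY)_{\Gamma_0},\qquad W_0=1.
\end{equation}
Thus $W_k$ sums over all ways of making $k$ contacts in succession, and weighs
each contact by the virial of the two clusters that it joins.

Our main result is the following. {\em Assume (i)--(iii). On the set of cells
with
\begin{equation}\label{eq:cond}
L(h)>(m+1)\sigma ,
\end{equation}
$Z(h)$ has $m$ continuous derivatives. With $\theta=(1-e^{-\tau t})/\tau$, or
$\theta=t$ if $\tau=0$, one has for every $A$ and every $k\le m$}
\begin{equation}\label{eq:main}
\left.\frac{d^k}{d\theta^k}\,\frac{Z(h_t)/V_t^N}{Z(h)/V^N}\right|_{\theta=0}
=W_k(A).
\end{equation}

Equation~(\ref{eq:main}) says that the excess free energy generates the
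cumulants $\kappa_k$ associated with the $W_k$,
\begin{gather}
\kappa_1=W_1,\qquad\kappa_2=W_2-W_1^2,\nonumber\\
\kappa_3=W_3-3W_1W_2+2W_1^3,\quad\dots
\end{gather}
To return to the variable $t$ we use
$\theta^k/k!=\sum_m S(m,k)(-\tau)^{m-k}t^m/m!$, where $S(m,k)$ are the Stirling
numbers of the second kind. This gives
\begin{equation}\label{eq:Phi}
\Phi_m=N\tau\,\delta_{m1}+\sum_{k=1}^mS(m,k)(-\tau)^{m-k}\kappa_k .
\end{equation}
The first three cases are
\begin{gather}
\Phi_1=N\tau+\kappa_1,\qquad\Phi_2=\kappa_2-\tau\kappa_1,\nonumber\\
\Phi_3=\kappa_3-3\tau\kappa_2+\tau^2\kappa_1.\label{eq:Phi123}
\end{gather}
Together with Eq.~(\ref{eq:C3}), they determine the full tensor of third order
elastic constants.

\section{Cluster approach}\label{sec:cluster}

\subsection{Virial theorem for clusters}

We first bound the size of the clusters. The measure $\nabla e_{cc'}$ is
supported where at least one particle of $c$ is within $\sigma$ of a particle
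of $c'$. Hence every cluster produced from $\Gamma_0$ by Eq.~(\ref{eq:G}) is
connected by steps of length at most $\sigma$. If it has $|c|$ particles, their
centers form a set of diameter at most $(|c|-1)\sigma$. By
Eq.~(\ref{eq:ecc}), the support of $1-e_{cc'}$ then has diameter at most
\begin{equation}
2\sigma+(|c|-1)\sigma+(|c'|-1)\sigma=(|c|+|c'|)\sigma .
\end{equation}
After $k$ gluings there are $N-k$ clusters, and any two of them satisfy
$|c|+|c'|\le k+2$. Therefore, if $L(h)>(k+2)\sigma$, the periodic images of
each of these supports are disjoint.

Under this condition we claim that $Y_\Gamma$ is continuously differentiable in
$h$, with
\begin{equation}\label{eq:virial}
\frac{d}{dt}Y_\Gamma(h_t)=(N-k)\tau\,Y_\Gamma(h_t)+(G_AY)_\Gamma(h_t).
\end{equation}

To prove this, we convolve each $e_{cc'}$ with a smooth nonnegative function of
unit integral and small radius $\epsilon$. A superscript $\epsilon$ marks the
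quantities so obtained. We work in a small compact neighborhood of the given
cell, where the images remain disjoint for small $\epsilon$. The product over
$\lambda$ in Eq.~(\ref{eq:Y}) is then equal to
\begin{equation}
1+\sum_\lambda\left[e^\epsilon_{cc'}(X_{c'}-X_c+\lambda)-1\right].
\end{equation}
We change to scaled coordinates, $X_c=h_ts_c$. The Jacobian $V_t^{N-k}$
produces the first term of Eq.~(\ref{eq:virial}). Each argument
$R=X_{c'}-X_c+\lambda$ obeys $dR/dt=AR$. After the differentiation, the sum
over $\lambda$ and the integral over $X_{c'}$ combine into an integral over all
$R\in\mathbb{R}^D$. Thus
\begin{align}\label{eq:virialeps}
\frac{dY^\epsilon_\Gamma}{dt}={}&(N-k)\tau\,Y^\epsilon_\Gamma\nonumber\\
&+\sum_{c<c'}\int dR\,(AR)\cdot\nabla e^\epsilon_{cc'}(R)\,
Y^\epsilon_{cc'}(R;h_t).
\end{align}
Here $Y^\epsilon_{cc'}(R;h)$ is the smoothed integral (\ref{eq:Y}) with
$X_{c'}=X_c+R$ imposed, and with the mutual factor of $c$ and $c'$ omitted.

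Without smoothing, this last integral is exactly $Y_{\Gamma(c,c',R)}(h)$.
Indeed, the factors linking $c$ and $c'$ to a third cluster multiply to give
Eq.~(\ref{eq:ecc}) for the glued cluster, and shifting the integration variable
to the new centroid has no effect in a periodic cell.

The argument of every factor that remains in $Y^\epsilon_{cc'}$ is integrated
over the whole cell. Replacing these bounded factors one at a time, we obtain
\begin{align}
&\left|Y^\epsilon_{cc'}(R;h)-Y_{\Gamma(c,c',R)}(h)\right|\nonumber\\
&\qquad\le\text{const}\times\sum_{c_1<c_2}
\int\left|e^\epsilon_{c_1c_2}-e_{c_1c_2}\right|dR'.
\end{align}
The right hand side tends to zero, and is independent of $R$ and $h$. Hence
$Y_{\Gamma(c,c',R)}(h)$ is a uniform limit of continuous functions, and is
jointly continuous in $R$ and $h$. The same estimate gives
$Y^\epsilon_\Gamma\to Y_\Gamma$.

The measures $\nabla e^\epsilon_{cc'}\,dR$ have bounded total variation and
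bounded support, and converge weakly to $\nabla e_{cc'}$. It follows that the
right hand side of Eq.~(\ref{eq:virialeps}) converges boundedly to that of
Eq.~(\ref{eq:virial}), which is continuous in $h$. As $A$ varies, $Ah$ runs
over all matrices. The whole gradient of $Y_\Gamma^\epsilon$ with respect to
$h$ thus converges boundedly to a continuous function. Integrating along paths
in $h$ proves the claim.

\subsection{Iteration}

Consider the functions
\begin{equation}\label{eq:family}
\int d\omega\,(G_{A_1}\cdots G_{A_k}Y)_{\Gamma_0}(h).
\end{equation}
Each is an integral of $Y_\Gamma(h)$, over divisions $\Gamma$ with $N-k$
clusters, against a finite signed measure that does not depend on $h$. (The
measures $\nabla e_{cc'}$ depend measurably on the offsets and internal states,
because their integrals against a smooth test function $\psi$ are
$-\int e_{cc'}\nabla\psi\,dR$.) Both $Y_\Gamma$ and the right hand side of
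Eq.~(\ref{eq:virial}) are bounded uniformly in $\Gamma$, locally in $h$.

For $k\le m-1$, condition (\ref{eq:cond}) allows us to use
Eq.~(\ref{eq:virial}) under the integral. Each function (\ref{eq:family}) is
then continuously differentiable. Its derivative along $A$ is $(N-k)\tau$ times
itself, plus a function of the same type with one more gluing. By induction,
$Z$ has $m$ continuous derivatives.

Finally, we take all $A_j=A$, and set
\begin{equation}
u_k=e^{-(N-k)\tau t}\int d\omega\,(G_A^kY)_{\Gamma_0}(h_t).
\end{equation}
Equation~(\ref{eq:virial}) gives $du_k/dt=e^{-\tau t}u_{k+1}$ for $k\le m-1$.
Since $d\theta=e^{-\tau t}dt$, this is $du_k/d\theta=u_{k+1}$. Now
$u_0=(V/V_t)^NZ(h_t)$, while $u_k=ZW_k$ at $t=0$. This proves
Eq.~(\ref{eq:main}).

\subsection{Optimal size of the cell}

{\em For every $D$ and $m\ge1$, there is a system whose $m$-th derivative of
$Z$ jumps at $L(h)=(m+1)\sigma$.} We take $N=m+1$ parallel hard cubes of side
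$\sigma$, and measure lengths in the maximum norm. The cell is rectangular,
with one side $L$ close to $N\sigma$ and the other sides fixed and larger. For
$D\ge2$ this system has $Z>0$ on both sides of $L=N\sigma$.

Let $N\ge3$ and $L>(N-1)\sigma$. We expand $Z$ in Mayer graphs. A graph
contributes the sign $(-1)^{\text{bonds}}$, times a product over the $D$
directions. Each factor is the volume of the positions on a ring for which all
bonded pairs are within $\sigma$. Along the side $L$, the configurations in
which no cycle of the graph winds around the ring can be lifted to a line.
Their volume is a constant times a power of $L$.

A winding cycle needs at least $L/\sigma>N-1$ bonds, so it visits all the
particles. The graph can have no further bond, since that would split the cycle
into two shorter ones, one of which winds. Only the $(N-1)!/2$ simple cycles of
length $N$ therefore have a winding part. For each of them its volume is
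$2L(N\sigma-L)_+^{N-1}/(N-1)!$, where $x_+=\max(x,0)$. Hence
\begin{equation}\label{eq:sharp}
Z=P(L)+(-1)^NB\,L\,(N\sigma-L)_+^{N-1},
\end{equation}
where $P$ is a polynomial, and $B>0$ comes from the other directions. For $N=2$
the same form follows from $Z=V^2-V(2\sigma)^{D-1}\min(2\sigma,L)$. The
derivative of order $N-1=m$ of Eq.~(\ref{eq:sharp}) jumps at $L=N\sigma$.

\section{Contact probabilities and results}\label{sec:contact}

\subsection{Sum over forests}

A simulation samples the original particles, and records pairs that nearly
touch. We now express $W_k$ in these terms. Let the particles be convex bodies
$B_\alpha$, so that $K_{\alpha\beta}=B_\alpha-B_\beta$ is convex. We assume
that $K_{\alpha\beta}$ has nonempty interior for almost all internal states.

For a pair $b=(\alpha,\beta)$, let $g_b$ be the distance of its separation
$r_b$ from $K_{\alpha\beta}$, and let $n_b$ be the unit vector to $r_b$ from
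the nearest point of $K_{\alpha\beta}$. As in Ref.~\cite{mk}, the contact
variable is
\begin{equation}\label{eq:Delta}
\Delta_b=n_b\,\frac{\mathbf 1(0<g_b<\epsilon_b)}{\epsilon_b},
\end{equation}
and the limits $\epsilon_b\to0$ are taken after thermal averaging.

An {\em ordered forest} is a sequence of pairs $b_1,\dots,b_k$ that contains no
loop. The pair $b_j=(\alpha,\beta)$ joins two of the clusters formed by
$b_1,\dots,b_{j-1}$. The separation of their centroids is
\begin{equation}\label{eq:Rj}
R_j=r_{b_j}+y_\alpha-y_\beta ,
\end{equation}
where $y_\alpha$ and $y_\beta$ are the offsets of $\alpha$ and $\beta$ in these
two clusters.

{\em Let $D\ge2$ and $L(h)>(k+1)\sigma$. Then the limits exist, and
\begin{equation}\label{eq:forest}
W_k(A)=\sum_{b_1,\dots,b_k}
\Big\langle\prod_{j=1}^k(AR_j)\cdot\Delta_{b_j}\Big\rangle ,
\end{equation}
with the sum taken over ordered forests, in each of the following cases:
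\begin{itemize}
\item[(a)] the particles are strictly convex;
\item[(b)] the particles have any convex shape, and their orientations are
integrated uniformly over all rotations;
\item[(c)] the particles have nonempty interior, and $k\le2$.
\end{itemize}}
\noindent Case (b) includes polyhedra, as well as needles in the plane and thin
disks in space.

The proof uses one geometrical property, namely that a chain of contacts does
not force a further contact. More precisely, take distinct particles
$0,1,\dots,j$ with $2\le j\le k$. For almost all internal states, and almost
all $r_i\in\partial K_{i-1,i}$ with respect to area, we need
\begin{equation}\label{eq:generic}
r_1+\cdots+r_j\notin\partial K_{0j}.
\end{equation}
We first derive Eq.~(\ref{eq:forest}) from this property, and then verify it.

Suppose that the boundaries of the excluded regions in Eq.~(\ref{eq:ecc})
overlap only in sets of zero area. Then the product rule holds,
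\begin{equation}\label{eq:product}
\nabla e_{cc'}=\sum_{b\in c\times c'}n_b\,dS_b
\prod_{\substack{b'\in c\times c'\\ b'\ne b}}e_{b'} .
\end{equation}
To see this, smooth each factor separately and apply the ordinary product rule.
Near almost every point of $\partial K_b$ the other factors are constant, so
dominated convergence gives Eq.~(\ref{eq:product}).

We apply this at successive gluings. Any pair $b'$ in Eq.~(\ref{eq:product}) is
joined by a chain of between 2 and $k$ forest bonds, one of which is $b$. By
Eq.~(\ref{eq:generic}) and Fubini's theorem, the overlaps have zero area for
almost all shapes of $c$ and $c'$. Induction on the number of gluings yields
\begin{equation}\label{eq:surface}
W_k=\frac1Z\sum_{b_1,\dots,b_k}\int d\omega\int\prod_{j=1}^k
\left[dS_{b_j}\,(AR_j)\cdot n_{b_j}\right]\chi\,Y_\Gamma .
\end{equation}
Here $\Gamma$ is the final division, and $\chi$ is the product of $e_{b'}$ over
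the pairs that lie within a cluster but not in the forest.

In the thermal average of Eq.~(\ref{eq:forest}) we now use as coordinates the
vectors $r_{b_j}$ and the centroids. The Jacobian is 1. Since
$L(h)>(k+1)\sigma$, no cluster meets its own image when the $\epsilon_b$ are
small. The average is then the corresponding term of Eq.~(\ref{eq:surface}),
with each $dS_b$ replaced by $\mathbf 1(0<g_b<\epsilon_b)\,dr_b/\epsilon_b$.

By the local Steiner formula for convex bodies~\cite{schneider}, this shell
measure converges weakly to $dS_b$, as a measure on the pairs $(r_b,n_b)$. Its
mass is bounded uniformly in the internal states. The function $Y_\Gamma$ is
continuous in the offsets, because translations are continuous in $L^1$. The
function $\chi$ is continuous except on a set which, by
Eq.~(\ref{eq:generic}), has zero limiting measure. The bounded integrand
therefore passes to the limit, and Eq.~(\ref{eq:forest}) follows.

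It remains to verify Eq.~(\ref{eq:generic}). Where two of the normals
$n_1,\dots,n_j$ are not parallel, the map from $(r_1,\dots,r_j)$ to their sum
has full rank. By the coarea formula~\cite{afp}, this part of the measure gives
the sum a density in $\mathbb{R}^D$. It thus assigns no weight to
$\partial K_{0j}$, which has zero volume.

There remain the configurations with all normals equal to $\pm n$ for some $n$.
Call a flat face of positive area a facet. A convex body has at most countably
many facets, and the points with a prescribed normal have zero area unless they
form one. Up to a null set, all the $r_i$ therefore lie on facets perpendicular
to $n$. For each choice of these facets, the sum has a density within a
hyperplane. A hyperplane meets $\partial K_{0j}$ in positive area only along a
facet. Hence Eq.~(\ref{eq:generic}) can fail only if all $j+1$ excluded regions
around the loop have facets perpendicular to a common direction.

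In case (a) the regions $K_{\alpha\beta}$ are strictly convex and have no
facets. In case (c) we have $j=2$. A failure would require the projections of
three particles on $n$ to be intervals of positive length, each pair of which
meet only at an endpoint. This is impossible.

In case (b), suppose first that $j\ge3$. The loop then contains two pairs
without a common particle. Rotating one pair as a whole preserves the measure,
and rotates its countable set of facet normals. Almost surely the two pairs
have no parallel facets.

If $j=2$, we fix the orientations of particles 0 and 1, and a facet normal $n$
of $K_{01}$. The faces of a convex body are single points in almost all
directions~\cite{schneider}. For almost every orientation of particle 2, its
faces in the directions $\pm n$ are therefore points. The face of
$K_{\alpha\beta}$ in a direction is the difference of the faces of $B_\alpha$
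in that direction and of $B_\beta$ in the opposite one. Thus $K_{02}$ and
$K_{12}$ both have facets perpendicular to $n$ only if $B_0$ and $B_1$ do. As
these two particles rotate independently, this has probability zero. The proof
is complete.

Some restriction of this kind is needed. If two parallel squares rest on a
third, a fourth square resting on one of the two may be forced to touch the
other. For such systems, and for non-convex particles, Eq.~(\ref{eq:main})
still holds with $W_k$ defined by Eq.~(\ref{eq:W}).

\subsection{Lowest orders}

Let $w_b=(Ar_b)\cdot\Delta_b$. Then $W_1=\sum_b\langle w_b\rangle$, and
Eq.~(\ref{eq:C1}) is the virial theorem. At second order, $R_2$ differs from
$r_{b_2}$ only when the two pairs share a particle, and then by
$\pm r_{b_1}/2$. Hence
\begin{align}\label{eq:W2}
W_2={}&\sum_{b\ne b'}\langle w_bw_{b'}\rangle\\
&-\frac12\sum_{\alpha<\beta}\sum_{\gamma\ne\alpha,\beta}
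\left\langle w_{\alpha\beta}\,(Ar_{\alpha\beta})\cdot
(\Delta_{\gamma\beta}+\Delta_{\alpha\gamma})\right\rangle .\nonumber
\end{align}
Equations~(\ref{eq:C2}) and (\ref{eq:Phi123}) give
\begin{align}\label{eq:MK}
\frac{VC^{(2)}[\eta]}{k_BT}={}&2N\tr\eta^2+2W_1(\eta^2)+W_1(\eta)\tr\eta
\nonumber\\
&+W_1(\eta)^2-W_2(\eta).
\end{align}
This is Eq.~(23) of Ref.~\cite{mk}, contracted twice with $\eta$. That formula
is therefore exact in all three cases (a)--(c), as soon as $L(h)>3\sigma$.

At third order, Eq.~(\ref{eq:forest}) contains four kinds of forests: three
separate pairs, a pair and a chain of three particles, a chain of four, and one
particle touching three others. Triangles do not appear, and neither do the
curvatures of the particles.

As a check in $D=3$, consider three hard spheres, with $A$ the unit matrix. Let
$v$ be the excluded volume of a pair. The known third virial coefficient gives
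$Z/V^3=1-3v/V+\frac{81}{32}v^2/V^2$. With $1/V_t=(1-3\theta)/V$,
Eq.~(\ref{eq:main}) requires $ZW_2=\frac{729}{16}Vv^2$. In
Eq.~(\ref{eq:W}) there are three choices for the first pair. By the divergence
theorem, each gluing integral is three times an excluded volume. This volume is
$v$ for the first gluing, and $\frac{27}{16}v$ for a sphere and a touching
pair. The last cluster contributes $V$. The product
$3\cdot3v\cdot\frac{81}{16}v\cdot V$ has the required value.

\section{Transfer matrix approach}\label{sec:transf}

\subsection{Finite ring of needles}

We now turn to the model of Ref.~\cite{kk}. Needles of length $2\ell$ rotate in
a plane, while their centers move in fixed cyclic order on a ring of length
$L=Na$. We use units with $\ell=k_BT=1$. If $\phi_i\in[-\pi/2,\pi/2)$ is the
angle of needle $i$ to the normal, the separation $s_i=x_{i+1}-x_i$ must exceed
\begin{equation}
d(\phi_i,\phi_{i+1})=
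\frac{\sin|\phi_{i+1}-\phi_i|}{\max(\cos\phi_i,\cos\phi_{i+1})}\le2 .
\end{equation}
In this model Eq.~(\ref{eq:main}) can be verified directly, without any
condition on $L$.

Let $X=\sum_id(\phi_i,\phi_{i+1})$, and let $U=L-X$ be the free length. For
given angles, the gaps $s_i-d(\phi_i,\phi_{i+1})$ are uniformly distributed
over the nonnegative values with sum $U$. Up to a constant factor, $Z=LQ(L)$
with
\begin{equation}\label{eq:Q}
Q(L)=\int\prod_id\phi_i\,\frac{U_+^{N-1}}{(N-1)!}.
\end{equation}
For $k\le N-2$, the joint probability density for any $k$ specified gaps to
vanish is $U^{-k}(N-1)!/(N-1-k)!$, whichever gaps are chosen.

In Eq.~(\ref{eq:forest}) the clusters are now blocks of consecutive needles. We
take $A=1$, and sum $R_j$ over the gaps that are still open at step $j$. This
counts once the length of each block, and once the contact distance across each
open gap. The sum is therefore $X$ at every step, and the forest sum equals
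\begin{equation}\label{eq:Wneedle}
W_k=\frac{(N-1)!}{(N-1-k)!}\left\langle\left(\frac XU\right)^k\right\rangle .
\end{equation}
On the other hand, $1/L_t=(1-\theta)/L$, so that $Z(L_t)/L_t^N$ is proportional
to $\int\prod_id\phi_i\,(U+\theta X)_+^{N-1}$. Its derivatives with respect to
$\theta$ reproduce Eq.~(\ref{eq:Wneedle}). {\em Thus Eqs.~(\ref{eq:main}) and
(\ref{eq:forest}) hold for needles for all $L>0$ and $k\le N-2$.}

In particular, for $N\ge4$ the pressure $f_N$ and the elastic coefficient $C_N$
of the finite ring are exactly
\begin{equation}\label{eq:fC}
f_N=\frac{N+W_1}{L},\quad C_N=\frac{2N+3W_1+W_1^2-W_2}{L}.
\end{equation}
Writing $\Delta_i$ for the contact variable of gap $i$, we have
$W_1=\sum_i\langle s_i\Delta_i\rangle$ and
\begin{align}
W_2={}&2\sum_{i<j}\langle s_is_j\Delta_i\Delta_j\rangle\nonumber\\
&+\frac12\sum_i\langle(s_i^2+s_{i+1}^2)\Delta_i\Delta_{i+1}\rangle .
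\end{align}
These are Eqs.~(6) and (7) of Ref.~\cite{kk}. Note that
Eq.~(\ref{eq:Wneedle}) contains no $\delta$-function. It can be sampled without
extrapolating to contact, and has finite variance for $2k\le N-1$.

\subsection{Thermodynamic limit}

Let $M_z$ be the integral operator with kernel $e^{-zd(\phi,\phi')}$. It is a
Hilbert--Schmidt operator that depends analytically on $z$. For real $z=f>0$
its kernel is symmetric and strictly positive. By the Perron--Jentzsch theorem
it then has a simple eigenvalue $\Lambda(f)>0$, which exceeds all others in
modulus. Analytic perturbation theory~\cite{kato} extends $\Lambda$ to a
complex neighborhood of each $f$, where
\begin{equation}\label{eq:trace}
\tr M_z^N=\Lambda(z)^N\left[1+O(q^N)\right]
\end{equation}
uniformly, with some $q<1$.

The Gibbs free energy per needle is $g(f)=\ln f-\ln\Lambda(f)$, and the
transfer matrix equation of state is $a=g'(f)$. This equation has a unique
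solution for every $a>0$. Indeed, $\ln\Lambda$ is convex and nonincreasing,
being the limit of $N^{-1}\ln\int\prod_id\phi_i\,e^{-fX}$. Hence $g'\ge1/f$ and
$g''\le-1/f^2$. Moreover, $d\le2|\phi-\phi'|$ when both angles are within
$\pi/3$ of zero. A constant trial function thus gives
$\Lambda\ge\text{const}/f$ at large $f$, so $g$ grows at most logarithmically
and $g'\to0$. We denote the solution by $f(a)$. It is analytic, with
$f'=1/g''<0$.

{\em For every $a>0$, as $N\to\infty$,
\begin{equation}\label{eq:limit}
f_N(a)=f(a)+\frac{\delta(a)}{N}+O(N^{-2}),\quad
\delta=\frac1a+\frac{f''}{2f'},
\end{equation}
and this expansion may be differentiated any fixed number of times with respect
to $a$.} The constant $C^{(m)}$ is a linear combination of the quantities
$a^jd^jf_N/da^j$ with $j<m$. The contact expressions of all orders therefore
converge to their transfer matrix values. For example, $C_N=f_N-af_N'$ gives
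\begin{equation}\label{eq:Climit}
C_N=f-af'+\frac{\delta-a\delta'}{N}+O(N^{-2}).
\end{equation}
Corrections of this form are familiar from the comparison of
ensembles~\cite{lp}. What has to be shown is that they hold at every density,
and survive differentiation.

The Laplace transform of Eq.~(\ref{eq:Q}) is $z^{-N}\tr M_z^N$. Fixing $a_0$,
and setting $f_0=f(a_0)$, we have
\begin{equation}\label{eq:inversion}
Q(Na)=\frac1{2\pi i}\int_{f_0-i\infty}^{f_0+i\infty}
dz\,z^{-N}e^{Naz}\tr M_z^N .
\end{equation}
On this line $|\tr M_z^N|\le\tr M_{f_0}^N$, so the integral can be
differentiated $N-2$ times. We split it at $|\operatorname{Im}z|=y_0$, with
$y_0$ small and fixed, into a near part and a far part. Let
$\mathcal S(a)=af(a)-g(f(a))$, so that $\mathcal S'=f$.

At $z=f_0+iy$ we have $|z|^{-N}=f_0^{-N}(1+y^2/f_0^2)^{-N/2}$. Consequently the
far part, and each of its derivatives at $a_0$, is exponentially small in $N$
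compared with $e^{N\mathcal S(a_0)}$.

The near part is an entire function of $a$. By Eq.~(\ref{eq:trace}) its
integrand is $e^{N[az-g(z)]}[1+O(q^N)]$, with a nondegenerate saddle point at
$z=f(a)$. For $a$ in a small complex disk about $a_0$, we translate the segment
so that it passes through $f(a)$. The integrand on the short pieces that join
it to the old endpoints is exponentially smaller than at the saddle. The saddle
point method~\cite{olver} then gives, uniformly in the disk,
\begin{equation}
Q_{\rm near}(Na)=e^{N\mathcal S(a)}\sqrt{\frac{-f'(a)}{2\pi N}}
\left[1+O(N^{-1})\right].
\end{equation}
The error term is analytic in $a$. By Cauchy's estimates, all its derivatives
at $a_0$ are also $O(N^{-1})$. The far part changes each derivative of $\ln Q$
at $a_0$ by an exponentially small amount. Since
$f_N=N^{-1}\,d\ln[aQ(Na)]/da$, Eq.~(\ref{eq:limit}) and its derivatives follow.

For comparison, hard rods of unit length~\cite{tonks} have $f=1/(a-1)$, for
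which $\delta=1/a-1/(a-1)$. Equation~(\ref{eq:limit}) then reproduces their
exact pressure on a ring, $f_N=1/L+(N-1)/(L-N)$.

\section{Discussion}\label{sec:discussion}

The relation between elasticity and contacts is not confined to the first two
orders. Equations~(\ref{eq:main}) and (\ref{eq:Phi}) give every elastic
constant in terms of clusters in contact. For freely rotating convex particles,
Eq.~(\ref{eq:forest}) reduces each term to the contact normals and the
separations of the centers. The method also applies to smooth potentials of
finite range. There the product rule is elementary, and
Eq.~(\ref{eq:forest}) holds with $\Delta_b$ replaced by the pair force divided
by $k_BT$. The elastic constants of any order then require only first
derivatives of the potential.

Condition (\ref{eq:cond}) does not involve the density. The configuration space
of hard spheres changes its topology at mechanically balanced
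configurations~\cite{bbk}, and the free energy of a finite system may be
singular there. Our result shows that in a periodic cell no such singularity
can affect a derivative of order less than $L/\sigma-1$, as long as $Z>0$.

The identities are exact for the full canonical ensemble of a finite system.
For needles we have also controlled the limit $N\to\infty$. In higher
dimensions we make no claim that this limit commutes with differentiation,
which cannot be expected at a phase transition. We have also not estimated the
statistical cost of measuring several simultaneous contacts. Since
Eq.~(\ref{eq:surface}) is an integral over systems with glued particles, it may
be advantageous to sample those systems directly, rather than to wait for near
contacts.

\end{document}
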